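\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\zz{\mathbb{Z}}
\newcommand\qq{\mathbb{Q}}
\newcommand\cc{\mathbb{C}}
\newcommand\cK{\mathcal{K}}
\newcommand\LL{\mathbb{L}}
\newcommand\tV{\widetilde V}
\newcommand\ds{\mathfrak{s}}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorem-intro}{Theorem}
\newtheorem{corollary-intro}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark-intro}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{\large\bf Surgery Triads, Three-Manifolds and the Jones Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
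The Grothendieck group of closed 3-manifolds with respect to graded surgery exact triangles is shown to be $\zz[s]/((s^2+1)(s^5-1)(s^6-1))$. The class of a branched double cover is the normalized Jones polynomial of the branch set. Thus the graded Euler characteristic of odd Khovanov homology extends to an invariant of all 3-manifolds modulo a polynomial of degree 13, and modulo no smaller ideal. As a consequence, the possible graded Euler characteristics of Floer homologies with a surgery exact triangle are classified.
\end{abstract}

Floer homologies of 3-manifolds are defined by very different equations, but they share one formal property: three Dehn fillings along slopes at pairwise distance one fit into an exact triangle. Ozsv\'ath and Szab\'o iterated this triangle to obtain a spectral sequence from the Khovanov homology of a link $L$ to the Heegaard Floer homology of its branched double cover $\Sigma(L)$ \cite{OS}. Spectral sequences starting from odd Khovanov homology \cite{ORS} are now known for framed instanton homology \cite{Sc}, for monopole Floer homology \cite{Bl,QY}, and for the plane Floer homology that Daemi built from abelian gauge theory \cite{Da}. The last of these was recently applied to 2-knots in \cite{SVZ}.

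In each case the second page has a quantum grading, and its graded Euler characteristic is the Jones polynomial. The limit is defined for every 3-manifold, but it has no known quantum grading, and its Euler characteristic is only the order of $H_1$. Some loss is unavoidable, because Khovanov homology is not determined by the branched double cover \cite{Wat}. Two questions arise. How much of the Jones polynomial is an invariant of 3-manifolds? Which numerical invariants can be categorified by a theory with a surgery exact triangle? This article answers the first question completely, and gives a complete list of candidates for the second.

All 3-manifolds are connected and oriented, and are taken up to orientation-preserving diffeomorphism. Let $M$ be compact with torus boundary. Its slopes are cyclically ordered, and exactly one of them, the {\it rational longitude} $\ell$, is torsion in $H_1(M)$. A {\it triad} is a set of three slopes at pairwise distance one. If a triad contains $\ell$, put $\alpha=\ell$. Otherwise $\ell$ lies between two slopes of the triad, and we let $\alpha$ be the third one. In both cases $\alpha_-$ and $\alpha_+$ denote the predecessor and the successor of $\alpha$ in the triad. Define $\cK$ to be the $\zz[s^{\pm1}]$-module with a generator $[Y]$ for each closed 3-manifold $Y$ and the following relation for each triad:
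\begin{align}
[M(\alpha)]&=s^{-1}[M(\alpha_-)]+s\,[M(\alpha_+)] &&\text{if }\alpha\neq\ell, \label{T1}\\
[M(\alpha)]&=[M(\alpha_+)]-s\,[M(\alpha_-)] &&\text{if }\alpha=\ell. \label{T2}
\end{align}
At $s=1$ these are the familiar relations for the order of $H_1$. The powers of $s$ record the shifts of the quantum grading in the skein exact sequence.

\begin{theorem-intro}\label{main}
The module $\cK$ is generated by $[S^3]$, and the annihilator of $[S^3]$ is generated by
\[P(s)=(s^2+1)(s^5-1)(s^6-1).\]
In particular, $\cK$ is a free abelian group of rank $13$, and there is a unique invariant $J_Y\in\zz[s]/(P)$ of closed 3-manifolds that satisfies \eqref{T1}, \eqref{T2} and $J_{S^3}=1$.
\end{theorem-intro}

Let $V_L$ and $\sigma(L)$ be the Jones polynomial and the signature of an oriented link, so that the right-handed trefoil has $V=t+t^3-t^4$ and $\sigma=-2$. Put
\[\tV_L=(-t^{1/2})^{b_1(\Sigma(L))}\,t^{3\sigma(L)/2}\,V_L(t),\qquad t=-s.\]

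\begin{theorem-intro}\label{jones}
For every link $L$ we have $\tV_L\in\zz[s^{\pm1}]$ and $J_{\Sigma(L)}\equiv\tV_L \pmod P$. The ideal generated by all differences $\tV_L-\tV_{L'}$ with $\Sigma(L)\cong\Sigma(L')$ is exactly $(P)$.
\end{theorem-intro}

For a general $Y$, the invariant $J_Y$ is still given by Kauffman's state sum, applied to a signed graph which becomes planar after the removal of one vertex (Proposition \ref{state-sum}). The polynomial $P$ is the product $\Phi_1^2\Phi_2\Phi_3\Phi_4\Phi_5\Phi_6$ of cyclotomic polynomials, and each factor accounts for a known invariant. Write $\lambda$ for the Casson--Walker invariant, normalized to be $1$ on $+1$-surgery on a trefoil.

\begin{theorem-intro}\label{values}
The invariant $J_Y$ has the following specializations.
\begin{itemize}
\item[i)] If $b_1(Y)=0$, then $J_Y\equiv|H_1(Y)|\,(1+12\lambda(Y)(s-1))$ modulo $(s-1)^2$. Otherwise $J_Y(1)=0$.
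\item[ii)] $J_Y(-1)=(-1)^{b_1(Y)}(-2)^{\dim H_1(Y;\zz/2)}$.
\item[iii)] If $\zeta$ is a root of unity of order $3$ or $4$, then $(1-\zeta^{-1})^{b_1(Y)}J_Y(\zeta)$ is the normalized Gauss sum of a linking matrix of $Y$ over $\zz/3$ or $\zz/2$, respectively.
\item[iv)] If $\zeta$ has order $5$, then $(1-\zeta^{-1})^{b_1(Y)}J_Y(\zeta)$ is the $SO(3)$ Witten--Reshetikhin--Turaev invariant $\theta_5(Y)$ of \cite{BHMV}, with Kauffman variable $-\zeta^3$.
\item[v)] If $\zeta$ has order $6$, then $J_Y(\zeta)=(1-\zeta)^{b_1(Y)}$.
\end{itemize}
\end{theorem-intro}

One might hope to obtain other invariants by changing the coefficients in \eqref{T1} and \eqref{T2}. This is not possible:

\begin{theorem-intro}\label{general}
Let $a,b,c,d$ be non-zero complex numbers, and let $f$ be a complex-valued invariant of closed 3-manifolds. Suppose that for every triad
\begin{align*}
f(M(\alpha))&=a\,f(M(\alpha_-))+b\,f(M(\alpha_+)) &&\text{if }\alpha\neq\ell,\\
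f(M(\alpha))&=c\,f(M(\alpha_+))+d\,f(M(\alpha_-)) &&\text{if }\alpha=\ell.
\end{align*}
Then $f(Y)=f(S^3)\,u^{b_1(Y)}J_Y(\zeta)$ for some $u\in\cc$ and some root of unity $\zeta$ of order at most $6$.
\end{theorem-intro}

\begin{corollary-intro}\label{floer}
Let $H$ assign to each closed 3-manifold a finite dimensional vector space graded by an abelian group $\mathcal A$. Suppose that every triad has an exact triangle of homogeneous maps, whose degrees depend only on the position of $\ell$ relative to the triad. Let $\chi:\mathcal A\to\cc^\times$ be a character which is $-1$ on the total degree of each triangle. Then $\sum_{k\in\mathcal A}\chi(k)\dim H_k(Y)$ is one of the invariants in Theorem \ref{general}.
\end{corollary-intro}

So $\theta_5$ is, up to normalization, the only invariant distinguishing integer homology spheres that such a theory can categorify. For homology spheres, the integrality of $J$ splits Casson's invariant into five integers:

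\begin{corollary-intro}\label{casson}
For an integer homology sphere $Y$ there is a unique $\Lambda_Y\in\zz[s]/(s^5-1)$ such that $J_Y=1+(s^2+1)(s^6-1)\Lambda_Y$. The five coefficients of $\Lambda_Y$ add up to $\lambda(Y)$.
\end{corollary-intro}

Several pieces of this picture are classical for branched double covers. The evaluations of the Jones polynomial at roots of unity of order $1$, $2$, $3$, $4$ and $6$ were identified in \cite{Jo,LM,M1}. The closest earlier result is due to Mullins \cite{Mul}, who expressed $\lambda(\Sigma(L))$ in terms of $\sigma(L)$ and $V_L'(-1)/V_L(-1)$. Theorem \ref{values} i) extends his formula to all rational homology spheres. Once the evaluations are known, Corollary \ref{casson} is equivalent to the case $p=5$ of H.~Murakami's congruence \cite{M2}, so it gives a new proof of that case. We make no claim of priority for any individual evaluation. What is new is that they are the specializations of one integral state sum, that they exhaust the solutions of the triad relations, and that there are no further torsion invariants.

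The presentation of 3-manifolds used below is a variant of Polyak's chainmail graphs, which go back to \cite{MP}; see also \cite{Ag}. Lemma \ref{resolutions} is an easy case of the theory of flat embeddings of graphs \cite{RST}.

\begin{remark-intro}
Our results concern Euler characteristics only. We do not construct a homology theory that categorifies $J$. Subsection \ref{gradings} shows that a theory which retains the quantum grading modulo $5$ must have dimension at least three on the Poincar\'e sphere. Hence it is neither plane Floer homology nor $\widehat{HF}$.
\end{remark-intro}

In section \ref{triads} the two triad relations are turned into a single recursion for framed links. In section \ref{cubes} we construct a cube of resolutions for an arbitrary 3-manifold, which shows that $\cK$ is cyclic and yields the state sum. Section \ref{solutions} constructs the solutions listed in Theorem \ref{values} and proves Theorems \ref{main}, \ref{jones} and \ref{values}. Theorem \ref{general} and the two corollaries are proved in section \ref{euler}.

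\section{Triads and Framed Links}\label{triads}

Regard $M$ as the exterior of a framed knot in one of its fillings. Surgery coefficients then identify the slopes with $\qq\cup\{\infty\}$. Two such identifications differ by an element of $PSL_2(\zz)$, so the increasing cyclic order is independent of the choices. This is the order used in the introduction.

Let $\LL$ be an integrally framed link in $S^3$. We write $|\LL|$ for the number of its components, $Y(\LL)$ for the result of surgery, and $b_\pm$ for the numbers of positive and negative eigenvalues of the linking matrix. The nullity of this matrix is $b_1(Y(\LL))$. If $f$ is an invariant of closed 3-manifolds with values in a $\zz[s^{\pm1}]$-module, define
\begin{equation}\label{bracket}
Z_f(\LL)=s^{-b_+}(-s^2)^{b_-}f(Y(\LL)).
\end{equation}
Fix a component $K$ of $\LL$. Let $\LL_n$ be the link in which $K$ has framing $n$, and let $\LL_\infty$ be the link without $K$. The slopes $\infty$, $n$, $n+1$ form a triad on the exterior $M$ of $K$ in $Y(\LL_\infty)$. By the Lickorish--Wallace theorem every triad arises in this way.

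\begin{lemma}\label{recursion-lemma}
The relation \eqref{T1} or \eqref{T2} for this triad holds for $f$ if and only if
\begin{equation}\label{rec}
Z_f(\LL_{n+1})=s^{-1}Z_f(\LL_n)+Z_f(\LL_\infty).
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the linking matrix of $\LL_\infty$, and let $v$ be the vector of linking numbers of $K$ with the other components. If $v=Bu$ for a rational vector $u$, then $\ell=u^Tv$, and the linking matrix of $\LL_n$ is rationally congruent to $B\oplus(n-\ell)$. Otherwise the meridian of $K$ is torsion in $H_1(M)$, so $\ell=\infty$, and adding $K$ increases both $b_+$ and $b_-$ by one.

Put $y_k=f(Y(\LL_k))$, and divide \eqref{rec} by the monomial in \eqref{bracket} for $\LL_\infty$. The result is shown in the middle column below, and is rearranged in the last column:
\[
\begin{array}{lll}
\ell<n & s^{-1}y_{n+1}=s^{-2}y_n+y_\infty & y_{n+1}=s^{-1}y_n+s\,y_\infty\\
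\ell=n & s^{-1}y_{n+1}=s^{-1}y_n+y_\infty & y_n=y_{n+1}-s\,y_\infty\\
n<\ell<n+1\quad & s^{-1}y_{n+1}=-s\,y_n+y_\infty\quad & y_\infty=s^{-1}y_{n+1}+s\,y_n\\
\ell=n+1 & y_{n+1}=-s\,y_n+y_\infty & y_{n+1}=y_\infty-s\,y_n\\
\ell>n+1 & -s^2y_{n+1}=-s\,y_n+y_\infty & y_n=s^{-1}y_\infty+s\,y_{n+1}\\
\ell=\infty & -s\,y_{n+1}=-y_n+y_\infty & y_\infty=y_n-s\,y_{n+1}
\end{array}
\]
In each row the last entry is the triad relation.
\end{proof}

\begin{example}\label{handle}
Apply \eqref{T2} to the slopes $\infty$, $0$, $1$ on an unknot in $Y$. This gives $[Y\# (S^1\times S^2)]=(1-s)[Y]$ in $\cK$.
\end{example}

\section{Cubes of Resolutions for 3-Manifolds}\label{cubes}

A link diagram determines a link in the branched double cover, all of whose resolutions are connected sums of copies of $S^1\times S^2$. The goal of this section is to find such a link in every closed 3-manifold. In subsection \ref{doubles} we associate a 3-manifold with a signed graph in $S^3$. Subsection \ref{apex} singles out a class of graphs which has standard resolutions and produces all 3-manifolds. The resulting state sum is evaluated in subsection \ref{sum}.

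\subsection{Doubles of Spatial Graphs}\label{doubles}

Let $\Gamma\subset S^3$ be a graph with vertex set $V$ and edge set $E$. We regard the vertices as disjoint balls, and let $X$ be the complement of their interiors. The edges are properly embedded arcs in $X$. Each edge $e$ doubles to a knot $k_e$ in the double $DX=X\cup_\partial(-X)$. Frame $k_e$ by doubling a framing of $e$. The result does not depend on the framing of $e$, because a twist in $X$ cancels its mirror image in $-X$.

For $H\subseteq E$, let $X_H$ be the exterior in $X$ of the edges in $H$. Then $0$-surgery on the knots $k_e$ with $e\in H$ produces $DX_H$. Indeed, if $A_e\subset\partial X_H$ is the annulus around $e$, then the surgery solid torus can be taken to be $A_e\times[0,1]$, inserted between $A_e$ and its mirror image. Its core is a meridian of $e$.

\begin{definition}
For a choice of signs $\epsilon:E\to\{\pm1\}$, the manifold $Y(\Gamma,\epsilon)$ is obtained from $DX$ by $\epsilon(e)$-surgery on each $k_e$.
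\end{definition}

Fix a vertex $v_0$ and orient the edges. Let $\partial$ be the incidence matrix of $\Gamma$ with the row of $v_0$ removed, and regard $\epsilon$ as a diagonal matrix.

\begin{lemma}\label{matrix}
There is a surgery presentation of $DX$ by a $0$-framed unlink in $S^3$ which, together with the knots $k_e$, presents $Y(\Gamma,\epsilon)$ with linking matrix
\[\begin{pmatrix}0&\partial\\ \partial^T&\epsilon\end{pmatrix}.\]
\end{lemma}

\begin{proof}
Choose disjoint discs $D_v$ in the boundary of a ball $B^3$, one for each vertex $v\ne v_0$. Attaching 2-handles to $B^3$ along the circles $\partial D_v$ gives $X$. Hence $DX$ is $0$-surgery on these circles in $S^3=DB^3$. By general position the edges miss the cocores of the 2-handles, so we may assume that they lie in $B^3$. An endpoint of $e$ at $v\neq v_0$ then lies in $D_v$, and an endpoint at $v_0$ lies outside the discs. So the linking numbers of $k_e$ with the circles are the entries of $\partial$. The reflection in $\partial B^3$ preserves each $k_e$ with its framing, and reverses its orientation. Therefore all linking and self-linking numbers of the knots $k_e$ vanish.
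\end{proof}

\subsection{Apex Graphs}\label{apex}

Let $\Pi\subset S^3$ be a sphere bounding balls $B_0$ and $B_1$. We call $\Gamma$ an {\it apex graph} if the following conditions hold. The vertex $v_0$ is at the center of $B_0$, and the edges at $v_0$ are radial segments of $B_0$. The other vertices are slightly thickened discs of $\Pi$, and the other edges lie in $\Pi$.

\begin{lemma}\label{resolutions}
If $\Gamma$ is an apex graph, then $DX_H$ is a connected sum of copies of $S^1\times S^2$ for every $H\subseteq E$.
\end{lemma}

\begin{proof}
We may discard the edges outside $H$, and use induction on $|H|$. If an edge $e\in H$ is boundary parallel in $X_{H\setminus e}$, then $X_H$ is obtained from $X_{H\setminus e}$ by attaching a 1-handle with both feet in a disc. In that case $DX_H=DX_{H\setminus e}\#(S^1\times S^2)$. This applies to a loop in $\Pi$, using a disc in $B_1$. It also applies to one of two radial edges that end on the same vertex, using a sector of $B_0$ between them.

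If an edge in $\Pi$ joins two different vertices, merge it with them into a single thickened disc. This gives an apex graph with fewer edges and the same exterior. If none of these steps applies, then the graph is a forest. In that case $X_H$ is a punctured sphere, and its double has the required form.
\end{proof}

\begin{proposition}\label{all}
Every closed 3-manifold is $Y(\Gamma,\epsilon)$ for a signed apex graph.
\end{proposition}

\begin{proof}
Place disjoint discs $d_1,\dots,d_g$ along the equator of $S^2$ and a disc $d_0$ at the north pole. Let $S$ be the complement of their interiors. The double $F=DS$ is a closed surface of genus $g$. By Lickorish's theorem \cite{Li}, its mapping class group is generated by the Dehn twists along the following $3g-1$ curves:
\begin{itemize}
\item the doubles of the $g-1$ equatorial arcs from $d_i$ to $d_{i+1}$;
\item the doubles of $g$ meridional arcs from $d_0$ to $d_1,\dots,d_g$;
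\item the circles $\partial d_1,\dots,\partial d_g$.
\end{itemize}
Write $S^3$ as $S^2\times[0,1]$ with two balls attached, and start with the graph which has vertices $d_i\times[0,1]$ and no edges. The corresponding manifold $DX$ is $F\times[0,1]$ with two handlebodies attached. Each handlebody consists of two balls glued along $g+1$ discs. Hence any 3-manifold with a Heegaard splitting of genus $g$ is obtained from $DX$ by $\pm1$-surgeries on copies of the above curves in distinct levels $F\times\{\tau\}$, relative to the surface framing.

A curve of the first two kinds is the framed knot $k_e$ of a horizontal edge $e$. For a curve $\partial d_i\times\{\tau\}$, split the vertex $d_i\times[0,1]$ at the level $\tau$, and join the two pieces by a short vertical edge $e$. The old double is $0$-surgery on $k_e$ in the new one, and our curve is a $0$-framed meridian of $k_e$. Blowing down this meridian turns $\pm1$-surgery on it into $\mp1$-surgery on $k_e$.

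The resulting graph is an apex graph with $v_0=d_0\times[0,1]$. The sphere $\Pi$ is the product of the equator with $[0,1]$, capped off by two discs.
\end{proof}

\begin{remark}
The slopes $\epsilon(e)$, $0$, $\infty$ form a triad on each $k_e$. Thus the surgery complex of \cite[Theorem 1]{Da} can be applied to the cores of the surgeries in $Y(\Gamma,\epsilon)$. By Lemma \ref{resolutions}, the first page of its spectral sequence is a direct sum of exterior algebras, just as it is for a link diagram.
\end{remark}

\subsection{The State Sum}\label{sum}

Let $G=\partial\epsilon\partial^T$ be the reduced signed Laplacian of $\Gamma$, and let $\nu$ be its nullity. For $H\subseteq E$, let $r(H)$ be the rank of the columns of $\partial$ indexed by $H$, and put
\[b(H)=|V|-1+|H|-2r(H),\qquad \epsilon(H)=\sum_{e\in H}\epsilon(e).\]
The bracket of a signed graph \cite{Ka} is
\[\langle\Gamma,\epsilon\rangle=\sum_{H\subseteq E}A^{\epsilon(H)-\epsilon(E\setminus H)}\,\delta^{b(H)},\qquad \delta=-A^2-A^{-2}.\]

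\begin{proposition}\label{state-sum}
Let $(\Gamma,\epsilon)$ be a signed apex graph. Then
\[J(\Gamma,\epsilon)=(-A^{-2})^{\nu}(-A^3)^{2\sig(G)-\epsilon(E)}\langle\Gamma,\epsilon\rangle\]
is a Laurent polynomial in $s=-A^{-4}$, and $[Y(\Gamma,\epsilon)]=J(\Gamma,\epsilon)[S^3]$ in $\cK$. In particular, $\cK$ is generated by $[S^3]$.
\end{proposition}

\begin{proof}
Take $f(Y)=[Y]$, write $Z=Z_f$, and let $\LL$ be the link of Lemma \ref{matrix}. On each component $k_e$, Lemma \ref{recursion-lemma} gives
\[Z(\LL_1)=s^{-1}Z(\LL_0)+Z(\LL_\infty),\qquad Z(\LL_{-1})=sZ(\LL_0)-sZ(\LL_\infty).\]
This expands $Z(\LL)$ as a sum over the subsets $H$ of edges that receive the framing $0$. The link indexed by $H$ has $b_+=b_-=r(H)$ and nullity $b(H)$. By Lemma \ref{resolutions} and Example \ref{handle}, the value of $Z$ on this link is
\[(-s)^{r(H)}(1-s)^{b(H)}[S^3]=(-A^{-2})^{|V|-1+|H|}\,\delta^{b(H)}[S^3].\]
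Assign one factor $-A^{-2}$ to each edge of $H$. A positive edge then has weight $A^2$ if it is in $H$, and weight $1$ otherwise. A negative edge has the weights $A^{-6}$ and $A^{-4}$. If $n_\pm$ are the numbers of edges of each sign, we obtain
\[Z(\LL)=(-A^{-2})^{|V|-1}A^{n_+-5n_-}\langle\Gamma,\epsilon\rangle[S^3].\]

The linking matrix of $\LL$ is congruent to $\epsilon\oplus(-G)$. If $G$ has $g_\pm$ eigenvalues of each sign, then $b_\pm=n_\pm+g_\mp$ and $|V|-1=g_++g_-+\nu$. Multiplying by $s^{b_+}(-s^2)^{-b_-}=(-A^{-4})^{b_+}(-A^8)^{b_-}$ gives the formula. Every term of the expansion was a Laurent polynomial in $s$. The last assertion follows from Proposition \ref{all}.
\end{proof}

\begin{proposition}\label{cover}
For every link $L$ we have $\tV_L\in\zz[s^{\pm1}]$ and $[\Sigma(L)]=\tV_L\,[S^3]$ in $\cK$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the Tait graph of a connected diagram of $L$, with a vertex in each black region. Put $\epsilon(e)=1$ if the $A$-smoothing at $e$ joins the black corners, and $\epsilon(e)=-1$ otherwise. We may choose the diagram so that some vertex $v_0$ has no loops. Lifting $v_0$ off the projection sphere shows that $\Gamma$ is isotopic to an apex graph.

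The manifold $DX$ is the branched double cover of the unlink formed by the circles around the vertices, and $k_e$ is the preimage of $e$. By the Montesinos trick \cite{Mon}, $0$-surgery on $k_e$ corresponds to attaching a flat band along $e$, and the $\pm1$-surgeries correspond to the two crossings. Hence $Y(\Gamma,\epsilon)=\Sigma(L)$. The sign in this local rule can be read off from the positive torus link $T(2,n)$. Its graph has two vertices and $n$ negative edges, and both sides are $+n$-surgery on the unknot.

If $w$ is the writhe, then $V_L=(-A^3)^{-w}\langle\Gamma,\epsilon\rangle$ with $t^{1/2}=A^{-2}$. In our conventions the Gordon--Litherland formula \cite{GL} says that $\sigma(L)+\sig(G)$ is the sum of $\epsilon(e)$ over the crossings of sign $-\epsilon(e)$. Equivalently,
\[2\sigma(L)=\epsilon(E)-w-2\sig(G).\]
Therefore $J(\Gamma,\epsilon)=(-t^{1/2})^\nu(-A^3)^{-2\sigma(L)}V_L=\tV_L$.
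\end{proof}

\section{Solutions of the Triad Relations}\label{solutions}

By a {\it solution} we mean an invariant $f$ with values in a $\zz[s^{\pm1}]$-algebra which satisfies \eqref{T1}, \eqref{T2} and $f(S^3)=1$. Subsection \ref{roots} constructs solutions over $\qq[s]/(\Phi_m)$ for $2\le m\le6$, and subsection \ref{walker} constructs one over $\qq[s]/(\Phi_1^2)$. In subsection \ref{relation} a single pair of knots shows that there are no others.

\subsection{Roots of Unity}\label{roots}

The three fillings of a triad have the same first Betti number if $\alpha\neq\ell$. If $\alpha=\ell$, the first Betti number of $M(\alpha)$ exceeds the other two by one.

\begin{lemma}\label{two-six}
If $s$ has order $6$, then $(1-s)^{b_1(Y)}$ is a solution. If $s=-1$, then $(-1)^{b_1(Y)}(-2)^{\dim H_1(Y;\zz/2)}$ is a solution.
\end{lemma}

\begin{proof}
The first claim follows from $s+s^{-1}=1$. For the second, the slopes of a triad represent the three non-zero classes in $H_1(\partial M;\zz/2)$, and exactly one of these vanishes in $H_1(M;\zz/2)$. So the mod 2 Betti numbers of the fillings are $k$, $k$ and $k+1$ for some $k$, and the three corresponding powers of $-2$ add up to zero. This gives both relations.
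\end{proof}

Now let $s$ have order $3$, $4$ or $5$. For a framed link $\LL$ with linking matrix $B$, define $T(\LL)$ in the three cases to be
\[\sum_{x\in(\zz/3)^{|\LL|}}s^{-x^TBx},\qquad \sum_{x\in(\zz/2)^{|\LL|}}s^{-x^TBx},\qquad \sum_{\LL'\subseteq\LL}(-s-s^{-1})^{|\LL'|}\langle\LL'\rangle_\xi.\]
In the second sum $x^TBx$ is well-defined modulo $4$. In the third sum $\langle\cdot\rangle_\xi$ is the Kauffman bracket of framed links at the primitive tenth root of unity $\xi=-s^3$, with value $1$ on the empty link. Its loop value is $-s-s^{-1}$, and a positive twist multiplies it by $-\xi^3=s^{-1}$.

Let $U_n$ be the $n$-framed unknot. The proof below shows that $T(U_{\pm1})\neq0$. The quotient
\[\theta(Y(\LL))=T(\LL)\,T(U_1)^{-b_+}\,T(U_{-1})^{-b_-}\]
depends only on $Y(\LL)$. In the first two cases it is the normalized Gauss sum studied in \cite{MOO}. Its invariance follows from Kirby's theorem \cite{Ki}, because $T$ is unchanged by integral congruence and is multiplicative under block sums. In the third case it is the invariant $\theta_5$ of \cite{BHMV}.

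\begin{lemma}\label{three-five}
In each of the three cases $(1-s^{-1})^{-b_1(Y)}\theta(Y)$ is a solution.
\end{lemma}

\begin{proof}
Separate the terms of $T(\LL_n)$ according to whether they involve the component $K$. This gives $T(\LL_n)=T(\LL_\infty)+s^{-n}z$ with $z$ independent of $n$. Hence $Z(\LL)=(1-s^{-1})^{-|\LL|}T(\LL)$ satisfies \eqref{rec}.

The value $T(U_0)$ is $3$, $2$ or $1+(s+s^{-1})^2$, which in each case equals $(1-s)(1-s^{-1})$. So $Z(U_0)=1-s$, and \eqref{rec} gives $Z(U_1)=s^{-1}$ and $Z(U_{-1})=-s^2$. It follows that $Z=Z_f$ for the invariant $f$ in the statement, and Lemma \ref{recursion-lemma} applies.
\end{proof}

\subsection{The Casson--Walker Invariant}\label{walker}

In this subsection the coefficient ring is $R=\qq[h]/(h^2)$, and $s=1+h$. For a rational homology sphere put
\[w(Y)=|H_1(Y)|\,(1+12\lambda(Y)h).\]
We use the following form of Walker's surgery formula \cite{Wal}. Suppose that $b_1(M)=1$, and choose coordinates on the slopes in which $\ell=0$. Then there are constants $m$, $c_0$, $c_1$ such that for coprime integers $p>0$ and $q$
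\begin{equation}\label{walker-formula}
|H_1(M(p/q))|=mp,\qquad \lambda(M(p/q))=-\tfrac12\,\ds(q,p)+c_0+c_1\,\frac qp,
\end{equation}
where $\ds$ denotes the Dedekind sum.

\begin{lemma}\label{one-knot}
If $b_1(M)=1$, then the function $\beta\mapsto w(M(\beta))$ on the slopes $\beta\ne\ell$ extends over $\ell$ so that all triad relations on $M$ hold.
\end{lemma}

\begin{proof}
A triad containing $\ell$ has $\alpha_-=1/k$ and $\alpha_+=1/(k+1)$ for some $k\in\zz$. By \eqref{walker-formula}, the right side of \eqref{T2} equals $m(12c_1-1)h$. This is independent of $k$, and we take it as the value at $\ell$.

For any other triad write $\alpha=p/q$ and $\alpha_\pm=p_\pm/q_\pm$ with positive numerators. Then $(p,q)=(p_-,q_-)+(p_+,q_+)$ and $q_+/p_+<q/p<q_-/p_-$. The constant term of \eqref{T1} is the equality $p=p_-+p_+$. In the coefficient of $h$, the contributions of $c_0$ and $c_1$ cancel, because they are linear in $(p,q)$. Writing $S=12\,\ds(q,p)$ and $S_\pm=12\,\ds(q_\pm,p_\pm)$, it remains to show that
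\begin{equation}\label{dedekind}
pS-p_-S_--p_+S_+=-2(p_+-p_-).
\end{equation}

If $q'p''-q''p'=1$ with $p',p''>0$, then $\ds(q',p')=\ds(p'',p')$ and $\ds(q'',p'')=-\ds(p',p'')$. So Dedekind reciprocity gives
\[S-S_+=\frac{p^2+p_+^2+1}{pp_+}-3,\qquad S_--S=\frac{p^2+p_-^2+1}{pp_-}-3.\]
The left side of \eqref{dedekind} is therefore
\[p_+(S-S_+)-p_-(S_--S)=\frac{p_+^2-p_-^2}{p}-3(p_+-p_-)=-2(p_+-p_-).\qedhere\]
\end{proof}

\begin{proposition}\label{order-one}
The invariant $w$ extends to a solution over $R$ on all closed 3-manifolds. Its constant term vanishes if $b_1(Y)>0$.
\end{proposition}

\begin{proof}
Fix a link in $S^3$ with set of components $I$. Consider framings in $(\zz\cup\{\infty\})^I$, where $\infty$ means that the component is deleted. Call an $R$-valued function of the framings {\it recurrent} if it satisfies \eqref{rec} in each variable. In one variable, the recurrent functions form a free module with basis
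\[\varphi_0(n)=1-hn,\quad\varphi_0(\infty)=0,\qquad\qquad \varphi_1(n)=n-h\tbinom n2,\quad\varphi_1(\infty)=1.\]
Such a function is determined by its values at two consecutive integers. In several variables, the recurrent functions form the tensor product of these modules. Hence they are polynomial on $\zz^I$, and their values on $\{N,\infty\}^I$ can be prescribed arbitrarily and determine them.

Choose $N$ so large that the linking matrix is positive definite whenever all framings lie in $[N,\infty]$. On this region $Z_w$ is defined, and it satisfies \eqref{rec} by Lemmas \ref{one-knot} and \ref{recursion-lemma}. So it agrees there with a unique recurrent function $Z$. This function is independent of $N$ and is compatible with passing to sublinks. Its constant term is the determinant of the linking matrix, because the two polynomials agree for large framings.

We claim that $Z=Z_w$ at every framing $\mathbf n\in\zz^I$ with non-singular linking matrix. Use induction on the number of entries smaller than $N$. Suppose that $n_i<N$, and vary $n_i$ alone. The determinant is an affine function of $n_i$ which is not identically zero. So it is non-zero at two consecutive integers larger than $N$, and there $Z=Z_w$ by induction. The exterior of the $i$-th component has $b_1=1$. By Lemmas \ref{one-knot} and \ref{recursion-lemma}, $Z_w$ agrees with a recurrent function of $n_i$ wherever it is defined. Hence $Z=Z_w$ at $\mathbf n$.

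Now let $\LL$ contain an unknot with framing $+1$ or $-1$, and let $\LL'$ be the result of blowing it down. We assert that $Z(\LL)=s^{-1}Z(\LL')$ or $Z(\LL)=-s^2Z(\LL')$, respectively. By the claim, this holds when the framings of the other components are large. Both sides are polynomial in these framings, so it holds always. Thus $s^{b_+}(-s^2)^{-b_-}Z(\LL)$ is unchanged by blowing up and down. By the theorem of Fenn and Rourke \cite{FR}, it depends only on $Y(\LL)$. It extends $w$ by the claim, and it is a solution by Lemma \ref{recursion-lemma}.
\end{proof}

\subsection{The Relation Coming from $\Sigma(2,3,7)$}\label{relation}

Let $K_1$ be the positive torus knot $T(3,7)$, and let $K_2$ be the $(-2,3,7)$ pretzel knot, in its positive chirality. They are the closures of the 3-braids $\Delta^4\sigma_1\sigma_2$ and $\Delta^4\sigma_2^{-1}\sigma_1$, where $\Delta^2$ is the full twist. Both have signature $-8$.

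The closure of a 3-braid $\beta$ with exponent sum $k$ has Jones polynomial $(-t^{1/2})^k(t+t^{-1}+\tr\psi(\beta))$, where $\psi$ is the reduced Burau representation \cite{Jo}. We have $\psi(\Delta^2)=t^3$, $\tr\psi(\sigma_1\sigma_2)=-t$ and $\tr\psi(\sigma_2^{-1}\sigma_1)=1-t-t^{-1}$. Therefore
\[V_{K_1}=t^6+t^8-t^{14},\qquad V_{K_2}=t^5+t^7-t^{11}+t^{12}-t^{13}.\]

\begin{lemma}\label{pair}
If $\overline K_2$ is the mirror image of $K_2$, then $\Sigma(K_1)\cong\Sigma(\overline K_2)$ and $\tV_{K_1}-\tV_{\overline K_2}=s^{-6}P(s)$.
\end{lemma}

\begin{proof}
From the above formulas,
\[\tV_{K_1}=s^{-6}+s^{-4}-s^2,\qquad \tV_{\overline K_2}=s^{-1}+1+s-s^5-s^7.\]
The difference is
\[s^{-6}\,(1+s^2-s^5-s^6-s^7-s^8+s^{11}+s^{13})=s^{-6}P(s).\]
Both $\Sigma(K_1)$ and $\Sigma(K_2)$ are Seifert fibered homology spheres with exceptional fibers of orders $2$, $3$ and $7$. So they agree up to orientation. By Propositions \ref{cover} and \ref{order-one}, the derivative of $\tV_K$ at $s=1$ depends only on $\Sigma(K)$. It is $-12$ for $K_1$ and $+12$ for $K_2$. Hence $\Sigma(K_1)$ is $-\Sigma(K_2)=\Sigma(\overline K_2)$.
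\end{proof}

\begin{proof}[Proof of Theorems \ref{main}, \ref{jones} and \ref{values}]
By Proposition \ref{state-sum}, $\cK\cong\zz[s^{\pm1}]/\mathcal I$, where $\mathcal I$ is the annihilator of $[S^3]$. Proposition \ref{cover} and Lemma \ref{pair} show that $P\in\mathcal I$.

A solution over $\qq[s]/(\Phi)$ defines a module map from $\cK$ that sends $[S^3]$ to $1$. So it forces $\Phi$ to divide every element of $\mathcal I$. By Lemmas \ref{two-six} and \ref{three-five} and Proposition \ref{order-one}, this applies to $\Phi_1^2,\Phi_2,\dots,\Phi_6$. These polynomials are pairwise coprime, and their product is $P$. So $P$ divides every element of $\mathcal I$ over $\qq$, and also over $\zz$ because $P$ is monic. This proves Theorem \ref{main}.

Proposition \ref{cover} now shows that $J_{\Sigma(L)}\equiv\tV_L$. In particular, all the differences in Theorem \ref{jones} lie in $(P)$, and by Lemma \ref{pair} they generate it. Finally, every solution is a specialization of $J$, which gives Theorem \ref{values}.
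\end{proof}

\begin{remark}
The uniqueness in Theorem \ref{main} gives $J_{Y\#Y'}=J_YJ_{Y'}$ and $J_{-Y}(s)=(-s)^{b_1(Y)}J_Y(s^{-1})$. Since $P(-1)=0$ and $P'(-1)=24$, the derivative $J_Y'(-1)$ is well-defined modulo $24$. For the branched double cover of a knot it equals $-3\sigma(K)/2$. This recovers the consequence of Rokhlin's theorem that $\Sigma(K)$ determines $\sigma(K)$ modulo $16$.
\end{remark}

\section{Euler Characteristics of Floer Homologies}\label{euler}

A Floer homology could have an exact triangle whose degrees differ from those of Khovanov homology. Subsection \ref{coefficients} shows that this produces no new Euler characteristics. Subsection \ref{gradings} returns to the spectral sequences of the introduction.

\subsection{Arbitrary Coefficients}\label{coefficients}

\begin{proof}[Proof of Theorem \ref{general}]
Since all four coefficients are non-zero, the value of $f$ on one filling of a triad is determined linearly by its values on the other two. By Proposition \ref{all} and Lemma \ref{resolutions}, $f$ is therefore determined by its values on connected sums of copies of $S^1\times S^2$. As in Example \ref{handle}, these values are $(c+d)^kf(S^3)$. So $f$ is determined by $f(S^3)$, and we may assume that $f(S^3)=1$. Applying this uniqueness to $Y\mapsto f(Y\#Y')$ shows that $f$ is multiplicative under connected sums.

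If $a+b=1$, then $(c+d)^{b_1(Y)}$ satisfies the relations, so it equals $f$. By Theorem \ref{values} v), it has the required form with $\zeta$ of order $6$. From now on assume that $a+b\neq1$.

Write $f_r$ for the value of $f$ on $r$-surgery on the unknot. The first relation, together with $f_1=f_\infty=1$, gives
\[f_2=a+b,\qquad f_{3/2}=a+bf_2,\qquad f_{4/3}=a+bf_{3/2},\qquad f_{5/4}=a+bf_{4/3}.\]
By \cite{Mos}, $5$-surgery on the right-handed trefoil is $5/4$-surgery on the unknot. Similarly, $6$-surgery is the connected sum of the $2$- and $3/2$-surgeries on the unknot. The triad $\infty$, $5$, $6$ on the trefoil therefore gives
\[0=f_2f_{3/2}-af_{5/4}-b=b(1+b)(1-ab)(a+b-1).\]
The invariant $Y\mapsto f(-Y)$ satisfies the first relation with $a$ and $b$ exchanged, so also $a(1+a)(1-ab)(a+b-1)=0$. If $ab\neq1$, these equations force $a=b=-1$, which is a contradiction. Hence $a=s^{-1}$ and $b=s$ for some $s\in\cc^\times$.

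After multiplying $f$ by $c^{-b_1(Y)}$, we may assume that $c=1$. It remains to prove that $d=-s$. Consider a linear chain of three unknots whose outer components have framings $p$ and $-p$. Let $M_p$ be the exterior of the middle component in the surgery on the outer ones. Then $\ell=0$ and $M_p(0)=S^1\times S^2$, so
\begin{equation}\label{chain}
1+d=f(M_p(1))+d\,f(M_p(\infty)).
\end{equation}
For $p=2$ and $p=3$, the first relation and multiplicativity give
\begin{align*}
f(M_2(\infty))&=f_2^2=(s+s^{-1})^2,\\
f(M_2(1))&=f_{4/3}=s^{-1}+1+s+s^3,\\
f(M_3(\infty))&=f_3f_{3/2}=(s^{-2}+1+s)(s^{-1}+1+s^2),\\
f(M_3(1))&=f_{9/4}=s^{-2}+s^{-1}+2+2s+s^2+s^3+s^4.
\end{align*}
In both cases $f(M_p(1))=1-s+sf(M_p(\infty))$, and \eqref{chain} becomes
\[(d+s)\,(f(M_p(\infty))-1)=0.\]
Suppose that $d\neq-s$. The case $p=2$ gives $s+s^{-1}=\pm1$, and hence $s+s^{-1}=-1$ because $a+b\neq1$. But then $f(M_3(\infty))=3$, which contradicts the case $p=3$.

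Thus $f$ is a solution of \eqref{T1} and \eqref{T2}. By Theorem \ref{main}, $s$ is a root of $P$ and $f(Y)=J_Y(s)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{floer}]
Consider an exact triangle $H^1\to H^2\to H^3\to H^1$ whose maps have degrees $k_1$, $k_2$, $k_3$. Let $x_i$ and $y_i$ be the $\chi$-weighted dimensions of $H^i$ and of the kernel of the map out of $H^i$. Exactness gives $y_{i+1}=\chi(k_i)(x_i-y_i)$, with indices modulo $3$. Since $\chi(k_1+k_2+k_3)=-1$, eliminating the $y_i$ gives
\[x_1-\chi(k_1)^{-1}x_2+\chi(k_1+k_2)^{-1}x_3=0.\]
The coefficients are non-zero and depend only on the position of $\ell$. So Theorem \ref{general} applies.
\end{proof}

\subsection{Quantum Gradings and Homology Spheres}\label{gradings}

\begin{proof}[Proof of Corollary \ref{casson}]
Put $Q=(s^2+1)(s^6-1)=\Phi_1\Phi_2\Phi_3\Phi_4\Phi_6$. A linking matrix of $Y$ is unimodular. After adding the block $(1)\oplus(-1)$ it is odd and indefinite, and hence diagonalizable over $\zz$. So its normalized Gauss sums are $1$. By Theorem \ref{values}, $J_Y$ takes the value $1$ at every root of $Q$. Since $Q$ is monic with simple roots and $P=Q\cdot(s^5-1)$, the element $\Lambda_Y$ exists and is unique. Finally, $Q(1)=0$ and $Q'(1)=12$, so Theorem \ref{values} i) gives $\Lambda_Y(1)=\lambda(Y)$.
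\end{proof}

\begin{example}\label{brieskorn}
The knot $T(3,5)$ has $\tV=s^{-8}+s^{-6}-s^{-2}$, so $\Lambda_{\Sigma(2,3,5)}=-s^2$. The computation in Lemma \ref{pair} gives $\Lambda_{\Sigma(2,3,7)}=-s^4$. Both manifolds have Casson invariant $-1$.
\end{example}

For a knot $K$, define the {\it weight} on reduced odd Khovanov homology to be $(q+3\sigma(K))/2$, where $q$ is the quantum grading. Define the {\it parity} to be the sum of the weight and the homological grading, modulo $2$. With these gradings the Euler characteristic is $\tV_K$.

Suppose that $H$ is an invariant of closed 3-manifolds with a parity and a weight in $\zz/N$, where $N\geq 1$. Suppose also that for each knot there is a spectral sequence from reduced odd Khovanov homology to $H(\Sigma(K))$ which respects these gradings, with odd differentials of weight zero. Then the Euler characteristic of $H(\Sigma(K))$ is $\tV_K$ modulo $s^N-1$. By Lemma \ref{pair}, $s^N-1$ divides $P$, and hence $N\le6$.

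If $N=5$, then Example \ref{brieskorn} shows that the Euler characteristic of $H(\Sigma(2,3,5))$ is $s^2-s^3+s^4$. So this group has dimension at least three, whereas plane Floer homology and $\widehat{HF}$ of the Poincar\'e sphere are one-dimensional.

\begin{thebibliography}{BHMV}

\bibitem[Ag]{Ag} I.~Agol, {\it Chainmail links and L-spaces}, preprint (2023).

\bibitem[BHMV]{BHMV} C.~Blanchet, N.~Habegger, G.~Masbaum and P.~Vogel, {\it Three-manifold invariants derived from the Kauffman bracket}, Topology {\bf 31} (1992).

\bibitem[Bl]{Bl} J.~Bloom, {\it A link surgery spectral sequence in monopole Floer homology}, Adv. Math. {\bf 226} (2011).

\bibitem[Da]{Da} A.~Daemi, {\it Abelian gauge theory, knots and odd Khovanov homology}, arXiv:1508.07650.

\bibitem[FR]{FR} R.~Fenn and C.~Rourke, {\it On Kirby's calculus of links}, Topology {\bf 18} (1979).

\bibitem[GL]{GL} C.~McA.~Gordon and R.~Litherland, {\it On the signature of a link}, Invent. Math. {\bf 47} (1978).

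\bibitem[Jo]{Jo} V.~Jones, {\it Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. {\bf 126} (1987).

\bibitem[Ka]{Ka} L.~Kauffman, {\it A Tutte polynomial for signed graphs}, Discrete Appl. Math. {\bf 25} (1989).

\bibitem[Ki]{Ki} R.~Kirby, {\it A calculus for framed links in $S^3$}, Invent. Math. {\bf 45} (1978).

\bibitem[Li]{Li} W.~B.~R.~Lickorish, {\it A finite set of generators for the homeotopy group of a 2-manifold}, Proc. Cambridge Philos. Soc. {\bf 60} (1964).

\bibitem[LM]{LM} W.~B.~R.~Lickorish and K.~Millett, {\it Some evaluations of link polynomials}, Comment. Math. Helv. {\bf 61} (1986).

\bibitem[MP]{MP} S.~Matveev and M.~Polyak, {\it A geometrical presentation of the surface mapping class group and surgery}, Comm. Math. Phys. {\bf 160} (1994).

\bibitem[Mon]{Mon} J.~Montesinos, {\it Surgery on links and double branched covers of $S^3$}, in: Knots, groups, and 3-manifolds, Ann. of Math. Studies {\bf 84} (1975).

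\bibitem[Mos]{Mos} L.~Moser, {\it Elementary surgery along a torus knot}, Pacific J. Math. {\bf 38} (1971).

\bibitem[Mul]{Mul} D.~Mullins, {\it The generalized Casson invariant for 2-fold branched covers of $S^3$ and the Jones polynomial}, Topology {\bf 32} (1993).

\bibitem[M1]{M1} H.~Murakami, {\it A recursive calculation of the Arf invariant of a link}, J. Math. Soc. Japan {\bf 38} (1986).

\bibitem[M2]{M2} H.~Murakami, {\it Quantum $SO(3)$-invariants dominate the $SU(2)$-invariant of Casson and Walker}, Math. Proc. Cambridge Philos. Soc. {\bf 117} (1995).

\bibitem[MOO]{MOO} H.~Murakami, T.~Ohtsuki and M.~Okada, {\it Invariants of three-manifolds derived from linking matrices of framed links}, Osaka J. Math. {\bf 29} (1992).

\bibitem[ORS]{ORS} P.~Ozsv\'ath, J.~Rasmussen and Z.~Szab\'o, {\it Odd Khovanov homology}, Algebr. Geom. Topol. {\bf 13} (2013).

\bibitem[OS]{OS} P.~Ozsv\'ath and Z.~Szab\'o, {\it On the Heegaard Floer homology of branched double-covers}, Adv. Math. {\bf 194} (2005).

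\bibitem[QY]{QY} H.~Qiu and F.~Ye, {\it Monopole triangle over integers}, arXiv:2606.29882.

\bibitem[RST]{RST} N.~Robertson, P.~Seymour and R.~Thomas, {\it Sachs' linkless embedding conjecture}, J. Combin. Theory Ser. B {\bf 64} (1995).

\bibitem[Sc]{Sc} C.~Scaduto, {\it Instantons and odd Khovanov homology}, J. Topol. {\bf 8} (2015).

\bibitem[SVZ]{SVZ} D.~Spyropoulos, R.~S.~Vidyarthi and C.~Zhang, {\it Plane Floer homology and the odd Khovanov homology of 2-knots}, arXiv:2603.22033.

\bibitem[Wal]{Wal} K.~Walker, {\it An extension of Casson's invariant}, Ann. of Math. Studies {\bf 126}, Princeton University Press, 1992.

\bibitem[Wat]{Wat} L.~Watson, {\it A remark on Khovanov homology and two-fold branched covers}, Pacific J. Math. {\bf 245} (2010).

\end{thebibliography}

\end{document}
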